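# Uniqueness and non-uniqueness for the Hamilton–Jacobi limit of adaptive dynamics with many resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the small-mutation limit, selection–mutation models lead to a Hamilton–Jacobi equation coupled to an unknown measure carried by the zero set of its solution. Uniqueness is known for a single resource, a case in which evolutionary branching does not occur. We prove global uniqueness for Lotka–Volterra competition through a positive definite kernel, with no concavity assumption, no restriction on the number of coexisting traits, and no time regularity of the population. The result holds for all smooth data when the kernel is of Sobolev type, for generic smooth data when the kernel is smooth, and for all analytic data in dimension one. The last two cases include the Gaussian kernel. Convergence of the whole small-mutation family follows. For the chemostat model of Champagnat and Jabin we prove uniqueness for two resources, and in the BV class for any number of resources, under nondegeneracy conditions on the coefficients. We also show that under their original hypotheses both uniqueness and convergence of the whole family can fail.

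## 1. Introduction

### 1.1 The problem

Consider a population density structured by a trait $x\in\mathbb R^d$:
$$\varepsilon\,\partial_tu_\varepsilon=R[u_\varepsilon(t)]\,u_\varepsilon+\int M(z)\big(u_\varepsilon(t,x+\varepsilon z)-u_\varepsilon(t,x)\big)\,dz. \tag{1}$$
Here $M\in C_c^\infty$ is nonnegative, nonzero and centred. Following Diekmann, Jabin, Mischler and Perthame [DJMP], one expects $\varphi_\varepsilon=\varepsilon\log u_\varepsilon\to\varphi$ and $u_\varepsilon\rightharpoonup\mu$, where
$$\partial_t\varphi=H(\nabla\varphi)+R[\mu_t],\qquad \varphi\le0,\qquad \operatorname{supp}\mu_t\subset Z_t:=\{\varphi(t,\cdot)=0\}, \tag{2}$$
and $H(p)=\int M(z)(e^{p\cdot z}-1)\,dz$. In (2) we allow any smooth superlinear $H$ with $D^2H>0$, $H(0)=0$ and $\nabla H(0)=0$, for instance $|p|^2$. We treat the two standard models of competition.

**Lotka–Volterra model.**
$$R[\mu](x)=r(x)-a(x)\int K(x-y)\,b(y)\,\mu(dy). \tag{LV}$$
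Here $r,a,b$ are smooth, $\sup r<\infty$, and $a,b>0$. The kernel $K\ge0$ is continuous, integrable, nonzero and positive definite, that is $\hat K\ge0$. This describes competition for a continuum of resources.

**Chemostat with $k$ resources** ($d=1$).
$$R[\mu](x)=I\cdot\eta(x)-1,\qquad I_i=\frac1{1+\rho_i},\qquad \rho=\int\eta\,d\mu. \tag{C}$$
Here $\eta_1,\dots,\eta_k$ are smooth, positive and bounded.

An initial datum $\varphi^0$ is *admissible* if it is smooth, nonpositive, and tends to $-\infty$ at infinity. Let $\ell(v)=\sup_p(-p\cdot v-H(p))$, so that $\ell\ge0=\ell(0)$.

**Definition.** A *solution* of (2) on $[0,T]$ is a measurable family $(\mu_t)$ of nonnegative measures of bounded mass such that, with $R(t,x)=R[\mu_t](x)$, the function
$$\varphi(t,x)=\sup_{\gamma(t)=x}\Big\{\varphi^0(\gamma(0))+\int_0^t\big[R(s,\gamma)-\ell(\dot\gamma)\big]ds\Big\} \tag{3}$$
is nonpositive and $\operatorname{supp}\mu_t\subset Z_t$ for a.e. $t$.

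Formula (3) gives the viscosity solution; see §5. No continuity of $\mu_t$ in time is assumed.

### 1.2 Previous results

For one resource, uniqueness was proved by:

- Perthame and Barles [PB] for separable growth rates;
- Mirrahimi and Roquejoffre [MR] under concavity assumptions;
- Kim [Ki] for a class of one-dimensional problems;
- Calvez and Lam [CL] in general, for multipliers of bounded variation.

Error estimates for one resource are given in [GMR]. Lorz, Mirrahimi and Perthame [LMP] treat competition kernels under concavity assumptions which force a single Dirac mass.

For several resources, Champagnat and Jabin [CJ] assume:

**(CJ)** The functions $\eta,\eta',\eta''$ tend to $0$ at infinity. There is $\bar k\le k$ such that $I\cdot\eta-1$ has at most $\bar k$ roots for each $I\in[0,1]^k$, and $(\eta_i(x_j))_{i,j\le\bar k}$ is invertible for all distinct $x_1,\dots,x_{\bar k}$.

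They take $C^2$ data with $\|\varphi^0_\varepsilon-\varphi^0\|_{W^{1,\infty}}\to0$ and with uniform upper bounds on $\int e^{\varphi_\varepsilon^0/\varepsilon}$, $|\partial_x\varphi^0_\varepsilon|$ and $-\partial_{xx}\varphi_\varepsilon^0$. They prove that, *along a subsequence*, $\varphi_\varepsilon$ converges locally uniformly and $I^\varepsilon$ converges in $L^1_{loc}$. The limit solves the Hamilton–Jacobi equation, and $I(t)$ is generated by the unique measure on $Z_t$ for which $R\le0$ on $Z_t$ and $R=0$ on its support. They call this limit problem "formally well posed".

Jabin [J] obtains subsequential limits for a modified Lotka–Volterra model. Champagnat and Henry [CH] obtain them for more general resource models, and prove uniqueness when the trait space is finite. They point out that uniqueness is otherwise known in general only for one resource, whereas branching requires at least two. I know of no global uniqueness theorem for polymorphic solutions of (2) with several resources.

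### 1.3 Results

**Theorem 1.** *For (LV), problem (2) has at most one solution on any time interval in each of the following cases.*

*(a) The dimension and the admissible datum are arbitrary, and for some $s\ge d+2$,*
$$C^{-1}\langle\xi\rangle^{-2s}\le\hat K(\xi)\le C\langle\xi\rangle^{-2s},\qquad|\nabla\hat K(\xi)|\le C\langle\xi\rangle^{-2s-1}.$$

*(b) $d=1$, and $H,r,a,K$ and the admissible datum are real analytic.*

*(c) The dimension is arbitrary, $K$ is smooth, and the datum is generic. Precisely, for each admissible $\varphi_*$ there is a dense $G_\delta$ set of $h\in C_b^\infty(\mathbb R^d)$ such that uniqueness holds for all admissible data $\varphi_*+h+\mathrm{const}$.*

*In cases (b) and (c), the cardinality of $Z_t$ is bounded on $[0,T]$, so $\mu_t$ is a finite sum of Dirac masses.*

Case (a) contains the Matérn kernels of order $s\ge d+2$. Case (b) contains the Gaussian growth rate used by Dieckmann and Doebeli [DD] to model evolutionary branching.

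**Theorem 2.** *Consider (1) with (LV), in any of the cases of Theorem 1. Assume also that $r,a\in C_b^2$, $b$ is bounded and $\limsup_{|x|\to\infty}r<0$. Let $\varphi^0_\varepsilon\to\varphi^0$ locally uniformly, with uniformly bounded Lipschitz constants and masses $\int e^{\varphi_\varepsilon^0/\varepsilon}$. Then (2) has exactly one global solution. Moreover, as $\varepsilon\to0$ and without extraction, $\varphi_\varepsilon\to\varphi$ locally uniformly and $u_\varepsilon\,dx\,dt\to\mu_t\,dt$ vaguely.*

**Theorem 3.** *For (C) with an admissible datum, the pair $(\varphi,I)$ is unique in each of the following cases.*

*(a) Among all solutions, if $k=2$, $(\eta_1/\eta_2)'$ never vanishes, and $\eta_1+\eta_2>1$ at some zero of $\varphi^0$.*

*(b) Among solutions with $I\in BV$, for any $k$, if the following holds for every $I\in(0,1]^k$: the roots $x_j$ of $I\cdot\eta-1$ have finite multiplicities $m_j$, and the vectors $\eta^{(l)}(x_j)$, over all $j$ and $0\le l<m_j$, are linearly independent.*

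The hypothesis in (b) is the independence condition of (CJ), counted with multiplicity. Some such strengthening is necessary.

**Theorem 4.** *For every $M$ there are smooth $\eta_1,\dots,\eta_9$ satisfying (CJ), and an admissible datum, for which (2) has two distinct solutions. Both are classical, have $I\in C^1$, and obey the selection rule of [CJ] at all times. Furthermore, there are initial data $\varphi^0_{\varepsilon_n}$ satisfying all the hypotheses of [CJ] such that both solutions are limit points of $\varphi_{\varepsilon_n}$.*

Two questions are left open. We do not know whether genericity can be removed from Theorem 1(c), or the BV assumption from Theorem 3(b).

### 1.4 Method

Although $\varphi$ develops shocks, they never meet its zero set (Lemma 1). Near the population, the difference $w$ of two solutions therefore solves a linear transport equation with regular coefficients. The constraint gives $\int w\,d(\mu^1-\mu^2)\ge0$, which is a monotonicity property in the Hilbert space defined by $K$.

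For Sobolev kernels, transport preserves this space and an energy estimate concludes. For smooth kernels it does not, and we instead interpolate on the zero set using the division theorem. The interpolation is Lipschitz in time even when Dirac masses split or merge.

The use of (3) and of an integration by parts in time follows [CL]. The entropy in §6 comes from [CJ, JR].

## 2. Smoothness near the population

In this section $R$ is bounded above and belongs to $L^\infty_tC^m_{loc}$, with $2\le m\le\infty$. The function $\varphi$ is given by (3) and is nonpositive.

We use some standard facts about (3); see [CS, CL]. Since $\ell$ is superlinear and $\varphi^0\to-\infty$, all curves with action at least $-A$ remain in a compact set depending on $A$ and $T$. The function $\varphi$ is continuous, so $Z=\{\varphi=0\}\subset[0,T]\times\mathbb R^d$ is compact. Maximizers exist and are characteristics:
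$$\dot X=-\nabla H(P),\qquad\dot P=\nabla R(t,X),\qquad(X,P)(0,y)=(y,\nabla\varphi^0(y)). \tag{4}$$

**Lemma 1.** *In a neighbourhood of $Z$, the function $\varphi$ is of class $C^m$ in $x$, with derivatives bounded uniformly in $t$. It satisfies $\partial_t\varphi=H(\nabla\varphi)+R$ there, in time-integrated form.*

*Proof.* Let $(t_*,x_*)\in Z$ and let $\gamma$ be a maximizer for this point. Since $\varphi\le0$, the curve $\gamma$ maximizes the action on $[0,t_*]$ with *both* endpoints free. Hence $P(t_*)=0$. Solving (4) backwards from $(x_*,0)$ shows that $\gamma$ is unique. Put $y_*=\gamma(0)$.

The second variation
$$Q(j,h)=D^2\varphi^0\big(j(0),h(0)\big)+\int_0^{t_*}\big[D^2R(j,h)-D^2\ell(\dot j,\dot h)\big]ds$$
is negative semidefinite on Lipschitz variations, with no boundary conditions. Let $(j,\pi)$ solve the linearized Hamiltonian system, $\pi=-D^2\ell\,\dot j$ and $\dot\pi=D^2R\,j$. Then
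$$Q(j,h)=\big(D^2\varphi^0j(0)-\pi(0)\big)\cdot h(0)+\pi(t_*)\cdot h(t_*). \tag{5}$$

Suppose that $\pi(0)=D^2\varphi^0j(0)$ and $j(t_*)=0$. Then $Q(j,j)=0$, so $Q(j,\cdot)=0$ by semidefiniteness. Thus $\pi(t_*)=0$ and $(j,\pi)\equiv0$. This proves that $\partial_yX(t_*,y_*)$ is invertible.

If $(t,x)\to(t_*,x_*)$, the starting points of maximizers for $(t,x)$ tend to $y_*$, by compactness and the uniqueness of $\gamma$. They are therefore given by the local inverse $Y(t,x)$ of $X(t,\cdot)$. So near $(t_*,x_*)$, $\varphi$ is the classical solution given by the method of characteristics, and
$$\nabla\varphi(t,x)=P(t,Y(t,x)). \tag{6}$$
The right side is $C^{m-1}$ in $x$, uniformly in $t$. ∎

All our uniqueness proofs begin in the same way. Given two solutions with the same datum, let $t_0$ be the largest time such that $R^1=R^2$ a.e. on $[0,t_0]$. Then $\varphi^1=\varphi^2$ up to time $t_0$. If $t_0<T$, it suffices to prove $R^1=R^2$ on $[t_0,t_0+\delta]$ for some $\delta>0$. We may assume $Z_{t_0}\ne\emptyset$, since otherwise both measures vanish for a short time.

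For (LV), $R^1=R^2$ also gives $\mu^1=\mu^2$. Indeed, the Fourier transform of $b(\mu_t^1-\mu_t^2)$ is entire and vanishes where $\hat K>0$.

**Lemma 2.** *For small $\delta$ there is a vector field $v\in L^\infty_tC^{m-1}$, with fixed compact support, such that the solution of*
$$\partial_tw=v\cdot\nabla w+R^1-R^2,\qquad w(t_0)=0, \tag{7}$$
*equals $\varphi^1-\varphi^2$ on a fixed open set containing $Z^1_t\cup Z^2_t$, for $t\in[t_0,t_0+\delta]$. In particular,*
$$w\ge0\ \text{ on }Z^1_t,\qquad w\le0\ \text{ on }Z_t^2. \tag{8}$$

*Suppose in addition that $m=\infty$ and $R^1-R^2=\langle\dot J(t),\eta(x)\rangle$, where $\eta$ is a smooth map into a Hilbert space and $J$ is Lipschitz with $J(t_0)=0$. Put $J^*(t)=\sup_{[t_0,t]}|J|$. Then $w=\langle J,\eta\rangle+f$, where for every $n$,*
$$\|\partial_tf(t)\|_{C^n}\le C_nJ^*(t),\qquad\|f(t)\|_{C^n}\le C_n(t-t_0)J^*(t). \tag{9}$$

*Proof.* Take a cutoff $\chi$, equal to $1$ near $Z_{t_0}$ and supported where Lemma 1 applies to both solutions. Set
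$$v=\chi\int_0^1\nabla H\big(\theta\nabla\varphi^1+(1-\theta)\nabla\varphi^2\big)\,d\theta.$$
Then $\varphi^1-\varphi^2$ solves (7) where $\chi=1$. Since $v$ is bounded, it equals $w$ on a smaller neighbourhood of $Z_{t_0}$ for a short time. By compactness, that neighbourhood contains $Z_t^i$ for $t$ close to $t_0$.

The function $f$ solves $\partial_tf=v\cdot\nabla f+\langle J,v\cdot\nabla\eta\rangle$ with zero initial value. Integration along the flow of $v$ gives the second estimate in (9), and the equation then gives the first. ∎

## 3. Proof of Theorem 1(a)

Put $m=\lceil s\rceil+1$. Since $m<2s-d$, we have $K\in C_b^m$ and Lemma 2 applies. In particular $v\in L^\infty_tH^s$. Set
$$z=w/a,\qquad \nu=b(\mu^1-\mu^2),\qquad c=v\cdot\nabla a/a.$$
By (7) and (8),
$$\partial_tz=v\cdot\nabla z+cz-K*\nu,\qquad\int z\,d\nu_t\ge0.$$
Since $K*\nu\in L^\infty_tH^{m-1}$, the formula along characteristics gives $z\in L^\infty_tH^{m-1}\subset L_t^\infty H^s$.

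Let $\Lambda$ and $\Lambda_n$ be the Fourier multipliers with symbols $\lambda=\hat K^{-1/2}$ and $\lambda_n=\min(\lambda,n)$. The norm $\|\Lambda z\|_2$ is equivalent to $\|z\|_{H^s}$, and
$$\langle\Lambda(K*\nu),\Lambda z\rangle_{L^2}=\int z\,d\nu.$$
Uniformly in $n$,
$$|\lambda_n(\xi)-\lambda_n(\zeta)|\le C|\xi-\zeta|\big(\langle\zeta\rangle^{s-1}+\langle\xi-\zeta\rangle^{s-1}\big).$$
Young's inequality and $s>d/2+1$ then give the usual commutator bound (compare [KP]):
$$\|[\Lambda_n,v]\cdot\nabla z\|_2\le C\big(\||\xi|\hat v\|_1\|z\|_{H^s}+\|v\|_{H^s}\||\xi|\hat z\|_1\big)\le C\|z\|_{H^s}.$$
Also $\|cz\|_{H^s}\le C\|z\|_{H^s}$.

Perform the $L^2$ energy estimate for $\Lambda_nz$ and let $n\to\infty$. By dominated convergence,
$$\tfrac12\|\Lambda z(t)\|_2^2+\int_{t_0}^t\!\int z\,d\nu\le C\int_{t_0}^t\|\Lambda z\|_2^2.$$
The second term is nonnegative, so $z=0$ by Gronwall's lemma. By (7), $R^1=R^2$. ∎

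## 4. Smooth kernels

### 4.1 Division with a rough parameter

We use the division theorem in the following form ([Ma]; [Hö, §7.5]). Let $P_\lambda(x)=x^n+\sum_{i<n}\lambda_ix^i$, with $x$ and $\lambda$ in given bounded open sets. Every $f\in C^\infty(\mathbb R)$ can be written as
$$f(x)=Qf(x,\lambda)\,P_\lambda(x)+\sum_{i<n}r_if(\lambda)\,x^i, \tag{10}$$
where $Q$ and the $r_i$ are continuous linear maps into spaces of smooth functions.

Let $\theta$ range over a metric space, and let $u\in\mathbb R$, $x\in\mathbb R^d$. A germ $F(\theta,u,x)$ at $(\theta_0,0,0)$ is *regular* if it is smooth in $(u,x)$ and all these derivatives are jointly continuous. We also use the variant in which they are moreover Lipschitz in $\theta$. Write $\tilde F\in\mathbb R[[x]]$ for the Taylor series of $F(\theta_0,0,\cdot)$.

**Lemma 3.** *In either variant, let $F_1,\dots,F_q$ be regular germs whose series $\tilde F_i$ generate an ideal of finite codimension. Then, for each $j$, the ideal $\mathcal I=(F_1,\dots,F_q)$ of regular germs contains a monic polynomial in $x_j$ whose coefficients depend only on $(\theta,u)$. At $(\theta_0,0)$ this polynomial is a power of $x_j$.*

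*Proof.* We first show that one can divide by any regular $g$ with $\tilde g=x_d^n$. Apply (10) to $g$ in the variable $x_d$, after a cutoff. Linearity and continuity preserve regularity in the other variables.

At the base point and $\lambda=0$, the remainder vanishes and $Qg\ne0$. Differentiating (10) in $\lambda$ shows that the matrix $(\partial_{\lambda_l}r_ig)$ is triangular there, with diagonal entries $-Qg$. The implicit function theorem gives a regular germ $\lambda(\theta,u,x_1,\dots,x_{d-1})$ for which the remainder vanishes. Thus $g$ is a unit times $P_\lambda$. By (10), every regular germ is congruent modulo $g$ to a polynomial in $x_d$ of degree less than $n$, with regular coefficients.

For some $n\ge1$, the formal ideal contains every $x_j^n$. By Borel's lemma there are $g_j\in\mathcal I$ with $\tilde g_j=x_j^n$. For $j<d$ and $0\le l<n$, divide:
$$g_jx_d^l=q_lg_d+\sum_{i<n}A_{li}\,x_d^i.$$
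The matrix $A$ is independent of $x_d$, and taking Taylor series gives $\tilde A=x_j^n\,\mathrm{Id}$. The entries of $A(1,x_d,\dots,x_d^{n-1})^{T}$ lie in $\mathcal I$. Multiplying by the adjugate of $A$ shows that $\det A\in\mathcal I$.

So for each $j<d$ we have an element of $\mathcal I$, independent of $x_d$, whose series is a power of $x_j$. Repeat until a single variable remains, and apply the first step once more. The order of the variables is arbitrary. ∎

### 4.2 Uniqueness at zeros of finite multiplicity

Let $K$ be smooth. A point $x_*\in Z_t$ has *finite multiplicity* if the Taylor series at $x_*$ of the components of $\nabla\varphi(t,\cdot)$ generate an ideal of finite codimension. This makes sense by Lemma 1.

**Proposition 4.** *If all the zeros of one solution have finite multiplicity, then it is the only solution with its datum, and $\#Z_t$ is bounded on $[0,T]$.*

*Proof.* By Lemma 1, all $x$-derivatives of $\varphi$ are Lipschitz in $t$ near $Z$. Also $\nabla\varphi=0$ on $Z$. Apply Lemma 3 to $\nabla\varphi$, with $\theta=t$. Near any point of $Z$, each coordinate of a zero is a root of a monic polynomial of fixed degree. Compactness of $Z$ then bounds $\#Z_t$.

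Now take a second solution, and $t_0$ as in §2. Apply Lemma 3 to both solutions at each point of $Z_{t_0}$, and multiply the resulting polynomials. We obtain monic polynomials $p_j(t,x_j)$, $1\le j\le d$, with Lipschitz coefficients, such that for $t$ near $t_0$,
$$Z^1_t\cup Z_t^2\subset V_t:=\{x:\ p_1(t,x_1)=\dots=p_d(t,x_d)=0\}.$$
All roots of $p_j(t_0,\cdot)$ are real.

Divide successively by $p_1,\dots,p_d$ on a large box, using (10). This defines a linear remainder map $\Pi_t$ into the finite-dimensional space $\mathcal P$ of polynomials of degree less than $\deg p_j$ in each $x_j$. We have $g=\Pi_tg$ on $V_t$. For some $n$, with the norm taken on a larger box,
$$|\Pi_tg|+|\partial_t\Pi_tg|\le C\|g\|_{C^n}.$$
Since the roots at time $t_0$ are real, $\Pi_{t_0}g$ is the tensor-product Hermite interpolant of $g$.

Let $E=L^2\big((2\pi)^{-d}\hat K\,d\xi;\mathbb C\big)$, viewed as a real Hilbert space, and put $\eta(x)=a(x)e^{ix\cdot\xi}$. Since $K$ is smooth and $\hat K\ge0$, all moments of $\hat K$ are finite. Hence $\eta:\mathbb R^d\to E$ is smooth, and
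$$\langle\eta(x),\eta(y)\rangle=a(x)K(x-y)a(y).$$

Define $T_t:E\to\mathcal P$ by $T_te=\Pi_t\langle e,\eta\rangle$. The map $T_{t_0}$ is onto. Otherwise, a nonzero distribution $D$ with finite support would annihilate every $\langle e,\eta\rangle$. The entire function $\widehat{aD}$ would then vanish on the nonempty open set $\{\hat K>0\}$, which is impossible.

Thus $T_t$ has the Lipschitz right inverse $T_t^*(T_tT_t^*)^{-1}$ for $t$ near $t_0$.

Set $\nu=(b/a)(\mu^1-\mu^2)$ and $\dot J=-\int\eta\,d\nu_t$, with $J(t_0)=0$. Then $R^1-R^2=\langle\dot J,\eta\rangle$. With $f$ from Lemma 2, put
$$B(t)=T_t^*(T_tT_t^*)^{-1}\Pi_tf(t).$$
Then $B(t_0)=0$, and $|\dot B|\le CJ^*$ by (9). On $V_t$ we have $w=\langle J+B,\eta\rangle$. Hence (8) gives
$$0\le\int w\,d\nu_t=-\langle J+B,\dot J\rangle.$$
Integrating by parts in time,
$$\tfrac12|J(t)|^2\le-\langle B(t),J(t)\rangle+\int_{t_0}^t\langle\dot B,J\rangle\le C\delta\,J^*(t)^2.$$
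For small $\delta$ this forces $J=0$. ∎

**Proof of Theorem 1(b).** The measures $\mu_t$ have bounded mass and a common compact support. So $R(t,\cdot)$ is holomorphic and bounded on a fixed complex neighbourhood of each compact interval. By (4) and (6), $\varphi(t,\cdot)$ is analytic near every point of $Z_t$.

The interior of $Z_t$ is therefore closed. Being bounded, it is empty. Every zero thus has finite order, and Proposition 4 applies. ∎

### 4.3 Proof of Theorem 1(c)

We show that, for generic data, all zeros of all solutions have finite multiplicity.

**Step 1: reduction to compact families.** Let $(t_*,x_*)\in Z$, with starting point $y_*$. Transport $\{p=0\}$ by the Hamiltonian flow from time $t_*$ back to time $0$. Near the characteristic of $x_*$, the image is a graph $p=G(y)$. Indeed, if $\pi(t_*)=0$ and $j(0)=0$, then (5) gives $Q(j,j)=0$. Hence $\pi(0)=0$ and $(j,\pi)\equiv0$.

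The flow is a local diffeomorphism. It takes the graphs of $\nabla\varphi^0$ and $G$ to the graphs of $\nabla\varphi(t_*,\cdot)$ and $0$. Therefore the formal ideals generated by $\nabla\varphi^0-G$ at $y_*$, and by $\nabla\varphi(t_*,\cdot)$ at $x_*$, have the same codimension.

For $N\in\mathbb N$, consider all pairs $(y_*,G(y_*+\cdot))$ obtained in this way, from any admissible datum, subject to the following conditions:

- $G$ is defined on $B(y_*,1/N)$;
- the time $t_*$, the masses and supports of the $\mu_t$, and the characteristics issued from the graph of $G$ are bounded by $N$;
- the derivative of their final position with respect to their initial position is bounded by $N$.

The derivatives of $R$ on bounded sets, hence those of the backward flow, hence all those of $G$, are bounded in terms of $N$. The closure $\Theta_N$ of this set of pairs is thus compact in $\mathbb R^d\times C^\infty(B(0,1/N))$. It does not depend on the datum, and every zero of every solution is covered by some $N$.

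For $\theta=(y,G)\in\Theta_N$ put
$$F(\theta,x)=\nabla(\varphi_*+h)(y+x)-G(x).$$
Let $\mathcal O_N$ be the set of $h$ such that, for all $\theta\in\Theta_N$, the formal ideal $(F_1,\dots,F_d)$ at $x=0$ has finite codimension. By Baire's theorem and Proposition 4, it suffices to show that $\mathcal O_N$ is open and dense.

**Step 2: openness.** Let $\mathfrak m$ be the maximal ideal of $\mathbb R[[x]]$. By Nakayama's lemma, an ideal $\mathcal I$ has codimension at most $n$ if and only if $\mathcal I+\mathfrak m^{n+1}$ does. This is an open rank condition on finitely many Taylor coefficients of the generators. Compactness of $\Theta_N$ shows that $\mathcal O_N$ is open.

**Step 3: density.** Fix $h$ and an integer $L\ge1$. Consider the statement

$(\mathrm S_j)$: for every $\theta$, the formal ideal $(F_1,\dots,F_j,x_{j+1},\dots,x_d)$ has finite codimension.

The statement $(\mathrm S_0)$ is trivial. Assuming $(\mathrm S_{j-1})$, we show that $(\mathrm S_j)$ holds after adding $\omega^{-L-1}\sin(\omega x_j)$ to $h$, for all large $\omega$. This perturbation changes only $F_j$ and tends to $0$ in $C_b^L$, so density follows by induction on $j$.

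Set $x_{j+1}=\dots=x_d=0$ and $u=x_j$. Apply Lemma 3 to $F_1,\dots,F_{j-1},F_j+z$, in the variables $(x_1,\dots,x_{j-1},z)$. Its hypothesis follows from $(\mathrm S_{j-1})$. Locally in $\theta$, and for small $x$ and $z$, their ideal contains a monic polynomial
$$p(\theta,u,z)=\sum_{i\le n}\alpha_i(\theta,u)z^i,\qquad\alpha_n=1.$$
Finitely many compact neighbourhoods of this kind cover $\Theta_N$. For large $\omega$ we may substitute $z=\omega^{-L}\cos(\omega y_j+\omega u)$. It suffices to show that the resulting function of $u$ is not flat at $0$, since the perturbed formal ideal then contains a power of $u$.

Suppose it is flat along some sequence of $\theta$ and $\omega\to\infty$, in one of these neighbourhoods. Put $u=\sigma/\omega$ and multiply by $\omega^{Ln}$. Then
$$\sum_i\omega^{L(n-i)}\alpha_i(\theta,\sigma/\omega)\cos^i(\sigma+\omega y_j)$$
is flat at $\sigma=0$. By Taylor's formula, each coefficient is a polynomial in $\sigma$ of degree at most $Ln$, plus a term tending to $0$ in $C^\infty_{loc}$.

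Divide by the largest absolute value of a coefficient of these polynomials, which is at least $1$, and extract a limit. We obtain polynomials $q_i$, not all zero, and a phase $\phi$, such that $\sum_iq_i(\sigma)\cos^i(\sigma+\phi)$ is flat at $0$. Being analytic, it vanishes identically.

Replacing $\sigma$ by $\sigma+2\pi l$ for all $l\in\mathbb Z$ shows that $\sum_iq_i(X)c^i=0$ for all $X\in\mathbb R$ and $c\in[-1,1]$. So all the $q_i$ vanish, a contradiction. ∎

## 5. Proof of Theorem 2

The compactness argument is the standard one of [PB, CJ]. Equation (1) is a locally Lipschitz, positivity-preserving differential equation in $L^1\cap C_b$.

Choose a ball $B$ outside which $r\le-c<0$. Since $K\ge0$ and $K(0)>0$, covering $B$ by small cells gives
$$\varepsilon\frac d{dt}\int u_\varepsilon\le-c\int_{B^c}u_\varepsilon+C\int_Bu_\varepsilon-c'\Big(\int_Bu_\varepsilon\Big)^2\le C'-c\int u_\varepsilon.$$
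Thus the solution is global, its mass is uniformly bounded, and $R_\varepsilon=R[u_\varepsilon]$ is bounded in $L^\infty_tC_b^2$.

Comparison for the linear equation gives $u_\varepsilon(t,x+h)\le e^{C(1+t)|h|/\varepsilon}u_\varepsilon(t,x)$. Hence the $\varphi_\varepsilon$ are equi-Lipschitz in $x$ on bounded time intervals. They are also equi-Lipschitz in $t$, because
$$\partial_t\varphi_\varepsilon=R_\varepsilon+\int M(z)\big(e^{(\varphi_\varepsilon(x+\varepsilon z)-\varphi_\varepsilon(x))/\varepsilon}-1\big)dz.$$

Along a subsequence, $\varphi_\varepsilon\to\varphi$ locally uniformly and $u_\varepsilon\to\mu_t\,dt$ vaguely. The mass bound forces $\varphi\le0$. Where $\varphi<0$, we have $u_\varepsilon\to0$ locally uniformly, which gives the support condition.

The functions $K$ and $\nabla K$ vanish at infinity, and $R[\cdot]$ is affine. Therefore $A_\varepsilon=\int_0^tR_\varepsilon$ converges to $A=\int_0^tR[\mu_s]\,ds$ locally uniformly, together with its gradient. Testing at local extrema shows that $\psi=\varphi-A=\lim(\varphi_\varepsilon-A_\varepsilon)$ is a Lipschitz viscosity solution of
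$$\partial_t\psi=H(\nabla\psi+\nabla A),\qquad\psi(0)=\varphi^0.$$
Such a solution is unique, since $\nabla A$ is bounded and Lipschitz.

The right side of (3), minus $A$, is also such a solution. This is classical for $R$ smooth in time. The general case follows by mollifying $R$ in time, since (3) is stable under convergence of uniformly bounded $R$ in $L^1_tC_{loc}$.

So every limit point solves (2), and Theorem 1 identifies it. ∎

The same identification shows that the limits constructed in [CJ] are solutions in our sense. There, strong convergence of $I^\varepsilon$ allows passage to the limit in (C). In particular, if the hypotheses of Theorem 3(a) are added to those of [CJ], the whole family $(\varphi_\varepsilon,I^\varepsilon)$ converges.

## 6. Uniqueness for the chemostat

For a nonnegative measure $\nu$, let
$$L(\nu)=\nu(\mathbb R)-\sum_i\log\Big(1+\int\eta_i\,d\nu\Big).$$
Let $\mathcal L(t)$ be the minimum of $L$ over measures carried by $Z_t$. By strict convexity of $-\log$, all minimizers generate the same resource vector, which we call $\bar I(t)$.

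**Lemma 5.** *For any solution and a.e. $t$, we have $R(t,\cdot)=0$ on $Z_t$ and $I(t)=\bar I(t)$. The function $\mathcal L$ is nonincreasing, and $\bar I$ is right-continuous.*

*Proof.* Let $t\in(0,T)$ be a Lebesgue point of $I$, and let $x\in Z_t$. Since $(t,x)$ is a maximum point of $\varphi$, Lemma 1 gives $0=\partial_t\varphi=H(0)+R(t,x)$. Convexity of $L$ then yields, for a.e. $t$ and every $\nu\ge0$,
$$L(\mu_t)\le L(\nu)+\int R(t,x)\,\nu(dx). \tag{11}$$
So $\mu_t$ is a minimizer on $Z_t$.

For $x\in Z_s$ and $s'>s$, a curve resting at $x$ after time $s$ shows that $\int_s^{s'}R(t,x)\,dt\le\varphi(s',x)\le0$. Taking for $\nu$ a minimizer on $Z_s$ in (11), we get
$$\int_s^{s'}\big(\mathcal L(t)-\mathcal L(s)\big)dt\le0\qquad\text{for all }s<s'. \tag{12}$$

The function $\mathcal L$ is lower semicontinuous, because $Z$ is compact and minimizers have bounded mass. Suppose $\mathcal L(s')>\mathcal L(s_0)$ with $s'>s_0$. Let $s$ be the last time in $[s_0,s']$ at which $\mathcal L\le\mathcal L(s_0)$. Then (12) fails. So $\mathcal L$ is nonincreasing, and hence right-continuous.

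As $t\downarrow s$, limits of minimizers on $Z_t$ are therefore minimizers on $Z_s$. This gives $\bar I(t)\to\bar I(s)$. ∎

For the rest of this section, take two solutions and $t_0$ as in §2. Both resource vectors tend to the same $I^0$ as $t\downarrow t_0$. Let $\rho^0$ be the corresponding value of $\rho$. Put $J=\int_{t_0}^t(I^1-I^2)$ and $J^*=J^*(t_0+\delta)$. The symbol $o(\cdot)$ refers to $\delta\to0$, uniformly for a.e. $t\in[t_0,t_0+\delta]$.

**Proof of Theorem 3(a).** We may assume that $\vartheta=\eta_1/\eta_2$ has $\vartheta'>0$. The condition on the datum gives $\mathcal L(0)<0$. Hence $\mathcal L<0$ at all times, the measures are nonzero, and $\rho^0_1,\rho^0_2>0$. Suppose that $J^*>0$.

Integrate (8) against $\mu_t^1$ and $\mu_t^2$, and use (9). This gives $J\cdot\rho^1\ge-o(J^*)$ and $J\cdot\rho^2\le o(J^*)$. Therefore
$$J\cdot\rho^0=o(J^*). \tag{13}$$

View $\rho_1/\rho_2$ as a function $\Gamma(I)$, and let $\Lambda=\nabla\Gamma(I^0)$. Then $\Lambda_1<0<\Lambda_2$. By (13),
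$$y:=-\Lambda\cdot J=c_1J_1+o(J^*)\quad\text{with }c_1>0,\qquad y^*:=\sup|y|\ge cJ^*.$$

Consider a time at which $y\ge y^*/2$. Then $J_1\ge c'J^*$. By (9), the function
$$w/\eta_2=J_1\vartheta+J_2+f/\eta_2$$
is strictly increasing on a fixed compact interval containing the zero sets. By (8),
$$x^2:=\max Z^2_t\le x^1:=\min Z_t^1.$$
Since $\Gamma(I^i)$ is an average of $\vartheta$ over $Z^i_t$,
$$D:=\Gamma(I^1)-\Gamma(I^2)\ge c(x^1-x^2)\ge0.$$
By Lemma 5 and Taylor's formula,
$$\dot J\cdot\eta(x^1)=R^2(t,x^2)-R^2(t,x^1)=O(D),\qquad\Lambda\cdot\dot J=D+o(|\dot J|).$$
The vectors $\eta(x^1)$ and $\Lambda$ are uniformly independent, by the signs of their components. So $|\dot J|\le CD$, and $\dot y=-D(1+o(1))\le0$.

Exchanging the two solutions gives $\dot y\ge0$ wherever $y\le-y^*/2$. Since $y(t_0)=0$, we conclude that $|y|\le y^*/2$, a contradiction. ∎

**Proof of Theorem 3(b).** Fix a compact interval containing all the zero sets. By the preparation theorem there is a monic polynomial $p(I,x)$, smooth in $I$ near $I^0$, which vanishes at all roots of $I\cdot\eta-1$ in this interval and satisfies
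$$p(I^0,x)=\prod_j(x-x_j)^{m_j}.$$
(If there are no roots at $I^0$, both measures vanish for a short time.)

Let $\Pi_I$ be the remainder map (10) for $p(I,\cdot)$. By hypothesis, $e\mapsto\Pi_{I^0}(e\cdot\eta)$ is onto. As in Proposition 4, we obtain $\mathsf B(I)g\in\mathbb R^k$, linear in $g$ and smooth in $I$, such that $g=(\mathsf B(I)g)\cdot\eta$ at the roots. By Lemma 5, for either solution,
$$\int g\,d\mu_t=\Phi(I(t),g),\qquad\Phi(I,g):=(\mathsf B(I)g)\cdot\rho(I).$$
The first two $I$-derivatives of $\Phi$ are bounded by $C\|g\|_{C^n}$ for some $n$. Consequently
$$\int f\,d(\mu^1_t-\mu^2_t)=\beta\cdot\dot J,\qquad\beta(t)=\int_0^1\nabla_I\Phi\big(I^2+\theta(I^1-I^2),f(t)\big)\,d\theta.$$
By (9) and the BV assumption, $\sup|\beta|+\operatorname{Var}\beta\le C\delta J^*$.

Put $A_i=1/(I_i^1I_i^2)\ge1$, so that $\rho^1_i-\rho_i^2=-A_i\dot J_i$. Then (8) gives
$$\sum_iA_iJ_i\dot J_i\le\beta\cdot\dot J.$$
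Integrating both sides by parts,
$$|J(t)|^2\le C\big(\delta+\operatorname{Var}_{(t_0,t_0+\delta)}A\big)(J^*)^2.$$
The factor in parentheses tends to $0$ with $\delta$. Hence $J=0$. ∎

## 7. Proof of Theorem 4

We construct a population which starts at $x=0$ and can move either to the right or to the left. Each motion creates an environment that suppresses the other.

### Step 1: two resource paths

In $\mathbb R^3$, set
$$P(t)=\big(\tfrac6{10}-2t,\ \tfrac7{10}+t,\ \tfrac8{10}+t\big),\qquad\bar e_j=1/P_j-1.$$
Then $\bar e_j''(0)>0$ for each $j$, and $g:=P(0)\cdot\bar e'(0)=55/84>0$.

The vectors $(1,1,1)$, $\bar e(0)$ and $\bar e'(0)$ are independent, because $P_j'/P_j(0)$ is not an affine function of $P_j(0)$. We can therefore choose a smooth vector $n(t)$ and a constant vector $\nu$, each with coordinate sum zero, such that
$$n(t)\cdot\bar e(t)=0,\qquad n(0)\cdot\bar e'(0)=1,\qquad\nu\cdot\bar e(0)=1.$$
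Put $h=gH''(0)/2$ and $c(t)=t^2\log^4t$. For a small $\kappa>0$, depending only on $h$ and $n(0)$, define
$$W(t)=-\kappa\,t^3c(t)\,n(t)-\tfrac{2\kappa h}{21}\,t^5c(t)^2\,\nu.$$

We define $I^\pm(t),e^\pm(t)\in\mathbb R^9$, related by $e_j^\pm=1/I_j^\pm-1$, as follows:

- For $j\le6$, let $e_j^\pm=(1\pm t^{10})^{j-1}/59$.
- The last three coordinates of $I^+$ are $P+\sigma^+(1,0,0)$.
- The last three coordinates of $I^-$ are $P+W'+\sigma^-(1,0,0)$.

The smooth scalars $\sigma^\pm(t)=O(t^{10})$ are chosen so that $\sum_jI_j^\pm=8$. Thus
$$I^\pm(t)\cdot e^\pm(t)=\sum_j(1-I_j^\pm)=1. \tag{14}$$
Both paths are $C^3$ on a small interval $[0,\tau_1]$, and they have the same derivatives up to order three at $0$. We regard $W$ and $n$ as vectors in $\mathbb R^9$ whose first six coordinates vanish.

### Step 2: the functions $\eta_j$

Decrease $\tau_1$ so that the following hold on $[0,\tau_1]$. First, $\sum_{j\le6}e_j^\pm\le\frac12$, and $0<e_j^\pm\le1$ for all $j$. Second, for every $I\in[0,1]^9$ with $I_7+I_8+I_9\ge\frac12$,
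$$I\cdot(e^\pm)''\ge c_0>0,\qquad|I\cdot(e^\pm)'''|\le C_0.$$

Let $\chi$ be smooth and nondecreasing on $[0,\tau_1)$, zero on $[0,\tau_1/2]$, and equal to $(\tau_1-t)^{-5}$ near $\tau_1$. Fix $A>C_0/c_0$, and define $\Omega$ by $\Omega(0)=1$, $\Omega'(0)=0$ and $\Omega''=e^{At}\chi$. Set
$$\tau(x)=\tau_1e^{-1/x}\ \ (x>0),\qquad\tau(x)=\tau(-2x)\ \ (x<0),\qquad\tau(0)=0,$$
$$\eta(x)=e^\pm(\tau(x))/\Omega(\tau(x))\qquad\text{for }\pm x\ge0.$$

The paths $e^\pm$ are smooth functions of finitely many monomials $t^i\log^lt$ with $i\ge1$. Composed with $\tau$, these monomials are smooth and flat at $x=0$. So $\eta$ is smooth and positive. We check (CJ) with $\bar k=6$.

*Decay.* The function $1/\Omega$ and its first two derivatives tend to $0$ at $\tau_1$, and $\tau',\tau''$ are bounded. Hence $\eta,\eta',\eta''\to0$ at infinity.

*Invertibility.* Up to a common positive factor, $\eta_1,\dots,\eta_6$ are the powers $\zeta^0,\dots,\zeta^5$ of the strictly increasing function $\zeta=1+\operatorname{sgn}(x)\tau^{10}$. The determinant is thus a nonzero multiple of a Vandermonde determinant.

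*Roots.* If $F=I\cdot e^\pm-\Omega$ has a root, then $I_7+I_8+I_9\ge\frac12$. The quotient $\Omega''/(I\cdot(e^\pm)'')$ is then strictly increasing wherever it is positive. So $F''$ has at most one zero, and $F$ has at most three. Counting both half-lines, $I\cdot\eta-1$ has at most six roots.

Let $X_\pm(t)$ be the solution of $\tau(x)=t$ with sign $\pm$, and put $R^\pm=I^\pm(t)\cdot\eta-1$. For small $t$, the measure $\delta_{X_\pm(t)}$ generates the resources $I^\pm(t)$. By (14), $R^\pm(t,X_\pm(t))=0$.

### Step 3: the initial datum

Near $(0,0)$ we have $\partial_xR^\pm=(g+o(1))\tau'(x)$, on both sides of $x=0$. Consider a characteristic $(\gamma,p)$ for either environment, with $\gamma(t)=x$ and $p(t)=0$. Since $\tau''$ is bounded, Gronwall's lemma gives $|\gamma(s)-x|\le C|\tau'(x)|(s-t)^2$. Hence $\tau'(\gamma(s))=(1+o(1))\tau'(x)$. Integrating the characteristic equations, as $(s,t,x)\to0$,
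$$p(s)=(g+o(1))\,\tau'(x)(s-t),\qquad\tau(\gamma(s))-\tau(x)=-(h+o(1))\,\tau'(x)^2(s-t)^2. \tag{15}$$

For small $\xi$ of sign $\pm$, let $(\gamma_\xi,p_\xi)$ be the characteristic of $R^\pm$ which passes through $(\xi,0)$ at time $\tau(\xi)$. Rescale time by $s=\sigma\tau(\xi)$, $0\le\sigma\le1$. The rescaled vector field is smooth in $\xi$ and flat at $\xi=0$, uniformly in $\sigma$. Thus $\gamma_\xi(0)-\xi$ and $p_\xi(0)$ are smooth and flat at $0$.

We may therefore define a smooth function $\varphi^0$ near $0$ by
$$\varphi^0(0)=0,\qquad(\varphi^0)'(\gamma_\xi(0))=p_\xi(0).$$
By (15), it has a strict maximum at $0$. Extend it to an admissible function which is negative away from $0$ and affine near $\pm\infty$.

Let $\varphi^\pm$ be given by (3) with $R=R^\pm$. The first two derivatives of $\varphi^0$ and of $\eta$ are bounded. So on a short interval $[0,T]$ the characteristics do not cross. The functions $\varphi^\pm$ are then classical and smooth in $x$, with bounded first and second $x$-derivatives.

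Along $x=X_\pm(t)$ we have $\partial_x\varphi^\pm=0$ and $\partial_t\varphi^\pm=R^\pm=0$. Hence $\varphi^\pm(t,X_\pm(t))=0$. For $\xi$ of sign $\pm$, (15) gives
$$\frac d{d\xi}\varphi^\pm(t,\gamma_\xi(t))=(g+o(1))\,\tau'(\xi)\big(t-\tau(\xi)\big),$$
$$\tau(\gamma_\xi(t))-t=(1+o(1))\big(\tau(\xi)-t\big).$$
Integrating from $\xi=X_\pm(t)$, we obtain, for small $x_0$ and $T$,
$$\varphi^\pm(t,x)\le-\tfrac g4\big(\tau(x)-t\big)^2\qquad\text{for }0\le\pm x\le x_0. \tag{16}$$
After decreasing $T$, both functions are negative for $|x|\ge x_0$.

### Step 4: each solution suppresses the other side

We claim that $\varphi^\mp(t,x)<0$ for $0\le\pm x\le x_0$ and all small $t>0$.

Suppose not. Along a sequence $t\downarrow0$, the function $\varphi^\mp(t,\cdot)$ then has a nonnegative maximum on that interval, at a point $x$. This point is interior, by Step 3. Its maximizing curve $\gamma$ therefore has final momentum $0$. Put $\Delta=I^--I^+$. Using $\gamma$ as a competitor for $\varphi^\pm$ gives
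$$0\le\varphi^\mp(t,x)\le-\tfrac g4\big(\tau(x)-t\big)^2\pm\int_0^t\Delta(s)\cdot\eta(\gamma(s))\,ds. \tag{17}$$

We have
$$\Delta(s)=W'(s)+O(s^{10})=\big(-5\kappa\,n(0)+o(1)\big)s^2c(s).$$
The integral in (17) is thus $O(t^3c(t))$, which forces $\tau(x)\sim t$. It follows that
$$\tau'(x)^2\sim q_\pm c(t),\qquad q_+=1,\quad q_-=4.$$
Also $\int_0^t5s^2c(s)(t-s)^2ds\sim t^5c(t)/21$. By (15),
$$\int_0^t\Delta\cdot\eta(\gamma)\,ds=W(t)\cdot e^\pm(\tau(x))+\Big(\frac{q_\pm\kappa h}{21}+o(1)\Big)t^5c(t)^2.$$
By the definition of $W$, and since $|e^--e^+|\le C|\Delta|$,
$$W(t)\cdot e^\pm(\tau(x))=\Big(-\frac{2\kappa h}{21}+O(\kappa^2)+o(1)\Big)t^5c(t)^2+O\big(t^3c(t)\,|\tau(x)-t|\big).$$
The constant in $O(\kappa^2)$ depends only on $P(0)$ and $n(0)$. The last error is absorbed by the negative square in (17), at a cost $O(t^6c(t)^2)$. Dividing (17) by $t^5c(t)^2$ gives
$$0\le\pm(q_\pm-2)\frac{\kappa h}{21}+O(\kappa^2)+o(1).$$
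The factor $\pm(q_\pm-2)$ equals $-1$ or $-2$. For small $\kappa$ this is a contradiction, which proves the claim.

Thus, for small $T$, we have $\varphi^\pm\le0$, with zero set exactly $\{X_\pm(t)\}$. So $\mu_t^\pm=\delta_{X_\pm(t)}$ are two distinct solutions with the same datum. Since $R^\pm$ vanishes on the zero set, both obey the selection rule of [CJ] at every time.

### Step 5: both solutions are limits

Fix a small $\delta>0$. We first show that the shifted solution $\varphi^\pm(\delta+\cdot)$ is the only solution with datum $\varphi^\pm(\delta,\cdot)$.

By (16), its single maximum is nondegenerate at every time. Suppose that another solution agrees with it up to $t_0$. By Lemma 2, their difference is $O(J^*(t))$ in $C^2$ near the maximum. By Lemma 5, the other measure is nonzero. For a short time it is therefore of the form $m(t)\delta_{x(t)}$, with
$$|x(t)-X_\pm(\delta+t)|\le CJ^*(t).$$
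Lemma 5 also gives $\sum_j\eta_j(x)/(1+m\eta_j(x))=1$, which determines $m$ as a smooth function of $x$. Hence $|\dot J|\le CJ^*(t)$, and $J=0$ by Gronwall's lemma.

By the theorem of [CJ], the solution of (1) with $\varphi_\varepsilon^0=\varphi^\pm(\delta,\cdot)$ therefore satisfies $\varphi_\varepsilon\to\varphi^\pm(\delta+\cdot)$ as $\varepsilon\to0$.

Now take $\delta=1/n$, with sign $(-1)^n$. Choose $\varepsilon_n\downarrow0$ so that the error is at most $1/n$ on $[0,T/2]\times[-n,n]$. These data converge to $\varphi^0$ in $W^{1,\infty}$, and their first two derivatives are uniformly bounded. They lie below $\min(0,C-c|x|)$, so their masses are bounded. They thus satisfy all the hypotheses of [CJ], and $\varphi_{\varepsilon_n}$ tends to $\varphi^+$ along even $n$ and to $\varphi^-$ along odd $n$. ∎
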